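# A short proof of EDP-convergence for linear fast-slow reaction systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke and Stephan proved that the cosh gradient structure of a linear fast-slow reaction system with detailed balance EDP-converges with tilting, and that its dissipation functionals converge in the sense of Mosco. We give a short proof of the full theorem. The lower bound follows by comparison with one convex functional that does not depend on $\varepsilon$. For the upper bound, an elementary inequality shows that every curve is its own recovery sequence, so no approximation of curves is needed.

## 1. Introduction

### Known results

Consider the master equation $\dot c=(A^S+\varepsilon^{-1}A^F)c$ with detailed balance. It is the gradient flow of the relative entropy for a dissipation potential of cosh type [MPR]. Mielke and Stephan [MS, Theorems 5.3 and 5.4] identified the limit of this gradient system as $\varepsilon\to0$, in the sense of EDP-convergence with tilting [DFM, MMP].

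Their lower bound first establishes strong compactness and then applies Rockafellar's duality theorem for integral functionals. Their recovery sequence is built in four stages:

1. shift the curve away from the boundary of the simplex;
2. replace it by a piecewise affine interpolant;
3. rescale it with the $\varepsilon$-dependent equilibrium, and pass to the limit using bounds on dual maximizers and an Ioffe-type theorem;
4. extract a diagonal sequence.

Later work extends the setting.

- Mielke, Peletier and Stephan [MPS] treat nonlinear reactions with an $\varepsilon$-independent equilibrium, again through strong compactness.
- Stephan [S] adds diffusion. He uses the monotone convergence of the dual potentials, strong compactness, and approximation by positive smooth curves.
- Peletier and Renger [PR] drop detailed balance and prove $\Gamma$-convergence of a concentration–flux functional, at the price of a more involved compactness proof.
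- Gao and Stephan [GS, Proposition 4.6] give the simplest recovery scheme I know, for a related action functional. They shift the curve away from the boundary and use the constant sequence for positive curves.

### What is new

The proof below rests on two observations.

1. **An exact comparison.** The slow part of the dissipation does not depend on $\varepsilon$, even when the equilibrium does. The lower bound therefore reduces to the weak lower semicontinuity of one fixed convex functional. Strong compactness and duality for integral functionals are not needed.

2. **A domination inequality.** For $I$ species, we show that $\mathcal R_1\le 2I\,\mathcal R_{\rm eff}+C$ on equilibrated states and velocities, uniformly up to the boundary of the simplex (Lemma 2). The upper bound is then an application of dominated convergence. This removes all four stages above, including the shift that remains in [GS].

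The conclusion is slightly stronger than in [MS]: the constant sequence is a recovery sequence for *every* curve. To my knowledge, this and Lemma 2 are new.

I keep three ideas from [MS]: joint convexity of the dissipation, testing with forces that are constant on clusters, and treating a tilt as a change of equilibrium. No result of [MS] is used. Apart from basic integration theory, the proof uses only the following textbook facts. Here $\chi_V$ equals $0$ on $V$ and $\infty$ elsewhere.

- **(F1)** In finite dimensions, a finite convex function is continuous, and a proper, convex, lower semicontinuous (lsc) function equals its biconjugate [R, Theorems 10.1 and 12.2].
- **(F2)** If $f$ is finite and convex on $\mathbb R^I$ and $V$ is a subspace, then $(f+\chi_V)^*(v)=\inf\{f^*(z):z-v\in V^\perp\}$ [R, Theorem 16.4].
- **(F3)** A bounded, uniformly integrable sequence in $L^1(0,T)$ has a weakly convergent subsequence [B, Theorem 4.30].
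- **(F4)** A convex, strongly lsc functional on a Banach space is weakly lsc [B, Corollary 3.9].

## 2. Setting and theorem

Let $Q\subset\mathbb R^I$ be the simplex of probability vectors, and fix $T>0$. Let $A^S,A^F\in\mathbb R^{I\times I}$ have nonnegative off-diagonal entries and zero column sums, and put $A^\varepsilon=A^S+\varepsilon^{-1}A^F$. We assume that there are strictly positive $w^\varepsilon,w^0\in Q$ with
$$
A^\varepsilon_{ik}w^\varepsilon_k=A^\varepsilon_{ki}w^\varepsilon_i\quad\text{for all }i,k\text{ and }\varepsilon>0,\qquad w^\varepsilon\to w^0\quad\text{as }\varepsilon\to0. \tag{H}
$$
These are the assumptions of [MS], except that the network need not be connected.

**Clusters.** Multiplying (H) by $\varepsilon$ and letting $\varepsilon\to0$ gives $A^F_{ik}w^0_k=A^F_{ki}w^0_i$. Call a pair $\{i,k\}$ of distinct indices *fast* if $A^F_{ik}>0$, or equivalently $A^F_{ki}>0$. Call it *slow* otherwise. The *clusters* are the connected components of the graph of fast pairs. For a cluster $\alpha$ and $i\in\alpha$, set
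$$
(Mc)_\alpha=\sum_{k\in\alpha}c_k,\qquad \hat w=Mw^0,\qquad (Pc)_i=\frac{w^0_i}{\hat w_\alpha}(Mc)_\alpha .
$$
Then $P$ is a projection. Its adjoint $P^*$ replaces a vector by its $w^0$-weighted average on each cluster. Thus $P^*$ projects onto the space $\Xi=(\ker M)^\perp$ of vectors that are constant on clusters. The equilibrated states are
$$
\begin{aligned}
Q_{\rm eq}=PQ&=\{c\in Q: c_i/w^0_i\text{ is constant on each cluster}\}\\
&=\{c\in Q: A^F_{ik}c_k=A^F_{ki}c_i\text{ for all }i,k\}.
\end{aligned} \tag{1}
$$

**Gradient systems.** For $\varepsilon\ge0$, the energy and its derivative at positive $c$ are
$$
\mathcal E_\varepsilon(c)=\sum_i\Big(c_i\log\frac{c_i}{w_i^\varepsilon}-c_i+w_i^\varepsilon\Big),\qquad \mathrm D\mathcal E_\varepsilon(c)=\Big(\log\frac{c_i}{w^\varepsilon_i}\Big)_i .
$$
Let $\mathsf C^*(s)=4\cosh(s/2)-4$. For $\varepsilon>0$, define
$$
\mathcal R^*_\varepsilon(c,\xi)=\sum_{i<k}\kappa^\varepsilon_{ik}\sqrt{c_ic_k}\;\mathsf C^*(\xi_i-\xi_k),\qquad 
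\kappa^\varepsilon_{ik}=A^\varepsilon_{ik}\sqrt{\frac{w^\varepsilon_k}{w^\varepsilon_i}}=\sqrt{A^\varepsilon_{ik}A^\varepsilon_{ki}} . \tag{2}
$$
The last equality follows from (H). Define $\mathcal R_S^*$ by the same sum with coefficients $\kappa^S_{ik}=A^S_{ik}\sqrt{w^0_k/w^0_i}$, and put
$$
\mathcal R^*_{\rm eff}(c,\xi)=\mathcal R^*_S(c,\xi)+\chi_\Xi(\xi).
$$
The potentials $\mathcal R_\varepsilon$, $\mathcal R_S$ and $\mathcal R_{\rm eff}$ are the Legendre transforms in the second variable. They are nonnegative.

**Dissipation functionals.** For positive $c$, detailed balance and the identity $\sqrt{xy}\,\mathsf C^*(\log\frac xy)=2(\sqrt x-\sqrt y)^2$ give
$$
\mathcal R^*_\varepsilon(c,-\mathrm D\mathcal E_\varepsilon(c))=S_\varepsilon(c):=2\sum_{i<k}\Big(\sqrt{A^\varepsilon_{ik}c_k}-\sqrt{A^\varepsilon_{ki}c_i}\Big)^2. \tag{3}
$$
Let $S(c)$ be the part of this sum over slow pairs. It does not depend on $\varepsilon$.

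By (1), $\mathrm D\mathcal E_0(c)\in\Xi$ exactly when $c\in Q_{\rm eq}$. In that case the fast pairs contribute nothing to $\mathcal R_S^*(c,-\mathrm D\mathcal E_0(c))$. The slow pairs satisfy $A^S_{ik}w^0_k=A^S_{ki}w^0_i$ by (H), so the same computation gives
$$
\mathcal R^*_{\rm eff}(c,-\mathrm D\mathcal E_0(c))=S(c)+\chi_{Q_{\rm eq}}(c). \tag{4}
$$
As in [MS], the right-hand sides of (3) and (4) define these terms on the boundary of $Q$. For $c\in W^{1,1}([0,T];Q)$, set
$$
\mathfrak D_\varepsilon(c)=\int_0^T\big[\mathcal R_\varepsilon(c,\dot c)+S_\varepsilon(c)\big]dt,\qquad
\mathfrak D_0(c)=\int_0^T\big[\mathcal R_{\rm eff}(c,\dot c)+S(c)+\chi_{Q_{\rm eq}}(c)\big]dt .
$$
Both functionals equal $\infty$ on the rest of $L^2([0,T];Q)$.

**Theorem.** *Assume (H) and let $\varepsilon\to0$.*

**(a)** *If $c^\varepsilon\rightharpoonup c$ weakly in $L^2([0,T];Q)$, then $\liminf\mathfrak D_\varepsilon(c^\varepsilon)\ge\mathfrak D_0(c)$.*

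**(b)** *For every $c\in L^2([0,T];Q)$, we have $\mathfrak D_\varepsilon(c)\to\mathfrak D_0(c)$.*

**(c)** *The energies $\mathcal E_\varepsilon$ converge to $\mathcal E_0$ uniformly on $Q$. For every $\eta\in\mathbb R^I$, statements (a) and (b) also hold for the tilted energies $\mathcal E_\varepsilon-\langle\eta,\cdot\rangle$, $\varepsilon\ge0$, with the same $\mathcal R_\varepsilon$ and $\mathcal R_{\rm eff}$.*

**(d)** *We have $\mathcal R_{\rm eff}(c,v)=\inf\{\mathcal R_S(c,z):Mz=Mv\}$. The domain of the limit system, that is, the set of positive $c\in Q$ with $\partial_\xi\mathcal R^*_{\rm eff}(c,-\mathrm D\mathcal E_0(c))\ne\emptyset$, has closure $Q_{\rm eq}$.*

Parts (a) and (b) give Mosco convergence of $\mathfrak D_\varepsilon$ to $\mathfrak D_0$. Part (c) gives $\Gamma$-convergence of the energies and of the dissipation functionals for every tilt, with one and the same $\mathcal R_{\rm eff}$. This is EDP-convergence with tilting of $(Q,\mathcal E_\varepsilon,\mathcal R_\varepsilon)$ to $(Q,\mathcal E_0,\mathcal R_{\rm eff})$. Together with (d), the theorem contains every assertion of [MS, Theorems 5.3 and 5.4].

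## 3. The lower bound

We use the formula $\kappa^\varepsilon_{ik}=\sqrt{A^\varepsilon_{ik}A^\varepsilon_{ki}}$ from (2). For a fast pair, $\kappa^\varepsilon_{ik}$ increases to $\infty$ as $\varepsilon\downarrow0$. For a slow pair, it is independent of $\varepsilon$ and hence equals its limit $\kappa^S_{ik}$. Fast pairs contribute nothing when $\xi\in\Xi$, so
$$
\mathcal R^*_\varepsilon(c,\xi)=\mathcal R^*_S(c,\xi)=\mathcal R^*_{\rm eff}(c,\xi)\qquad\text{for all }c\in Q,\ \xi\in\Xi,\ \varepsilon>0. \tag{5}
$$
Restricting the supremum that defines $\mathcal R_\varepsilon$ to $\Xi$ gives
$$
\mathcal R_\varepsilon(c,v)\ \ge\ \sup_{\xi\in\Xi}\big[\langle\xi,v\rangle-\mathcal R^*_S(c,\xi)\big]=\mathcal R_{\rm eff}(c,v)=\mathcal R_{\rm eff}(c,Pv). \tag{6}
$$

**Proof of (a).** We may assume that the lower limit is finite. Pass to a sequence $\varepsilon\to0$ that attains it, with $\varepsilon\le1$ and $\mathfrak D_\varepsilon(c^\varepsilon)\le K$.

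*Step 1: the limit is equilibrated.* For $i\ne k$, the functions $x=\varepsilon A^\varepsilon_{ik}c^\varepsilon_k$ and $y=\varepsilon A^\varepsilon_{ki}c^\varepsilon_i$ are uniformly bounded. Hence
$$
(x-y)^2\le C(\sqrt x-\sqrt y)^2\le C\varepsilon S_\varepsilon(c^\varepsilon),
$$
so $x-y\to0$ in $L^2$. Since $\varepsilon A^\varepsilon\to A^F$, the weak limit of $x-y$ is $A^F_{ik}c_k-A^F_{ki}c_i$. By (1), $c(t)\in Q_{\rm eq}$ for almost every $t$.

*Step 2: the limit is absolutely continuous.* For $r>0$, let $C_r$ be the maximum of $\mathcal R^*_S(q,P^*\xi)$ over $q\in Q$ and $|\xi|\le r$. Testing (6) with these vectors $P^*\xi$ gives $r|P\dot c^\varepsilon|\le\mathcal R_\varepsilon(c^\varepsilon,\dot c^\varepsilon)+C_r$. Therefore
$$
\int_E|P\dot c^\varepsilon|\,dt\le\frac{K+C_r|E|}{r}\qquad\text{for all measurable }E\subset[0,T]\text{ and all }r>0 .
$$
So $P\dot c^\varepsilon$ is bounded in $L^1$ and uniformly integrable. By (F3), a subsequence converges weakly in $L^1$. Since $Pc^\varepsilon\rightharpoonup Pc=c$, its limit is the distributional derivative of $c$. Thus $c\in W^{1,1}$ and $P\dot c^\varepsilon\rightharpoonup\dot c$.

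*Step 3: lower semicontinuity.* Since $\sqrt{c_ic_k}$ is concave and continuous, $S$ is convex and continuous. For the same reason, the supremum in (6) shows that $\mathcal R_{\rm eff}$ is jointly convex and lsc. Hence
$$
\mathcal F(q,u)=\int_0^T\big[\mathcal R_{\rm eff}(q,u)+S(q)\big]dt
$$
is convex on $L^1([0,T];Q\times\mathbb R^I)$, and strongly lsc by Fatou's lemma. By (F4), it is weakly lsc. Using (6) and $S\le S_\varepsilon$, we obtain
$$
\mathfrak D_0(c)=\mathcal F(c,\dot c)\le\liminf\mathcal F(c^\varepsilon,P\dot c^\varepsilon)\le\liminf\mathfrak D_\varepsilon(c^\varepsilon).\qquad\square
$$

## 4. Every curve is its own recovery sequence

The next two lemmas are finite-dimensional. They supply the pointwise limit and the majorant for dominated convergence.

**Lemma 1.** *Let $c\in Q_{\rm eq}$ and $v=Pv$. As $\varepsilon\downarrow0$, we have $S_\varepsilon(c)\downarrow S(c)$ and $\mathcal R_\varepsilon(c,v)\downarrow\mathcal R_{\rm eff}(c,v)$.*

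*Proof.* Consider the term of a fast pair in (3). It vanishes if $c_i=c_k=0$. Otherwise $m:=A^F_{ik}c_k=A^F_{ki}c_i$ is positive. With $x=A^S_{ik}c_k$ and $y=A^S_{ki}c_i$, the term equals
$$
\frac{2(x-y)^2}{\big(\sqrt{x+m/\varepsilon}+\sqrt{y+m/\varepsilon}\,\big)^2},
$$
which decreases to $0$. This proves the first claim.

Since $\mathcal R_\varepsilon^*$ increases as $\varepsilon\downarrow0$, the functions $\mathcal R_\varepsilon(c,\cdot)$ decrease to an even convex function $g\ge0$ with $g(0)=0$. The power series of $\cosh$ gives $\mathsf C^*(2s)\ge4\mathsf C^*(s)$, and taking Legendre transforms gives $g(2u)\le4g(u)$. So $\{g<\infty\}$ is a linear subspace. By (F1), $g$ is continuous on this subspace, hence lsc on $\mathbb R^I$, and $g=g^{**}$. Moreover, $g^*=\sup_\varepsilon\mathcal R^*_\varepsilon(c,\cdot)$.

Suppose that $g^*(\xi)<\infty$. The support of $c$ is a union of clusters. On each of them $\xi$ must be constant, because $\kappa^\varepsilon_{ik}\to\infty$ for fast pairs. Thus $\xi=P^*\xi$ on the support of $c$. Only these components of $\xi$ enter (2), so (5) gives $g^*(\xi)=\mathcal R^*_{\rm eff}(c,P^*\xi)$. Since $v=Pv$,
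$$
\langle\xi,v\rangle-g^*(\xi)=\langle P^*\xi,v\rangle-\mathcal R^*_{\rm eff}(c,P^*\xi)\le\mathcal R_{\rm eff}(c,v).
$$
Taking the supremum over $\xi$ gives $g(v)\le\mathcal R_{\rm eff}(c,v)$. The reverse inequality is (6). $\square$

In the next lemma, $\mathcal R_1$ denotes $\mathcal R_\varepsilon$ at $\varepsilon=1$.

**Lemma 2.** *There is a constant $C$ such that*
$$
\mathcal R_1(c,v)\le 2I\,\mathcal R_{\rm eff}(c,v)+C\qquad\text{for all }c\in Q_{\rm eq}\text{ and }v=Pv .
$$

*Proof.* Fix $\xi\in\mathbb R^I$ and put
$$
H=1+\mathcal R^*_1(c,\xi),\qquad \zeta=\frac{P^*\xi}{2I}\in\Xi,\qquad\gamma=\min_iw^0_i .
$$
The constants $C_1,C_2$ below do not depend on $c$, $v$ or $\xi$. Call $\{a,b\}$ an *edge* if $\kappa^1_{ab}>0$. Every fast pair is an edge. We use the bounds
$$
2e^{|s|/2}-4\le\mathsf C^*(s)\le2e^{|s|/2}.
$$
The lower one shows that every edge satisfies
$$
\sqrt{c_ac_b}\;e^{|\xi_a-\xi_b|/2}\le2+\frac{\mathcal R_1^*(c,\xi)}{2\kappa^1_{ab}}\le C_1H . \tag{7}
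$$

Take an edge $\{i,k\}$ with $p:=c_ic_k>0$, and let $U$ be the union of the clusters of $i$ and $k$. By (1), every $a\in U$ satisfies $c_a\ge\gamma\min(c_i,c_k)\ge\gamma p$. By (7), every edge $\{a,b\}\subset U$ therefore satisfies
$$
|\xi_a-\xi_b|\le2L,\qquad L:=\log\frac{C_1H}{\gamma p}.
$$
Any two points of $U$ are joined by a path of fewer than $I$ edges inside $U$. So the values of $\xi$ on $U$ lie in an interval of length $2IL$, which also contains their cluster averages. Hence $|\zeta_i-\zeta_k|\le L$, and
$$
\sqrt{c_ic_k}\;\mathsf C^*(\zeta_i-\zeta_k)\le2\sqrt p\;e^{L/2}=2\sqrt{C_1H/\gamma}.
$$
The factor $p$ has cancelled, which makes the estimate uniform up to the boundary. The resulting bound is trivially true for edges with $p=0$.

Multiply by $\kappa^1_{ik}$, sum over the edges, and use (5). This gives $\mathcal R^*_{\rm eff}(c,\zeta)\le C_2\sqrt H$. Since $v=Pv$, we have $\langle\xi,v\rangle=2I\langle\zeta,v\rangle$. The Fenchel–Young inequality now yields
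$$
\begin{aligned}
\langle\xi,v\rangle-\mathcal R^*_1(c,\xi)&\le2I\,\mathcal R_{\rm eff}(c,v)+2IC_2\sqrt H-H+1\\
&\le2I\,\mathcal R_{\rm eff}(c,v)+I^2C_2^2+1 .
\end{aligned}
$$
Taking the supremum over $\xi$ proves the lemma. $\square$

**Proof of (b).** If $\mathfrak D_0(c)=\infty$, apply (a) to $c^\varepsilon=c$. Otherwise $c\in W^{1,1}$ takes values in $Q_{\rm eq}$, so $\dot c=P\dot c$ almost everywhere. By Lemma 1, the integrand of $\mathfrak D_\varepsilon(c)$ decreases almost everywhere to that of $\mathfrak D_0(c)$. By Lemma 2, for $\varepsilon\le1$ it is bounded by the integrable function
$$
2I\,\mathcal R_{\rm eff}(c,\dot c)+C+\max_QS_1 .
$$
Dominated convergence gives $\mathfrak D_\varepsilon(c)\to\mathfrak D_0(c)$. $\square$

## 5. Tilting and the limit system

**Proof of (c).** The energies are continuous on $Q$, and there $|\mathcal E_\varepsilon-\mathcal E_0|\le\max_i|\log(w^\varepsilon_i/w^0_i)|\to0$.

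Given $\eta$, define for $\varepsilon\ge0$ and $i\ne k$
$$
\tilde w^\varepsilon_i=\frac{e^{\eta_i}w^\varepsilon_i}{Z_\varepsilon},\qquad
\tilde A^S_{ik}=e^{(\eta_i-\eta_k)/2}A^S_{ik},\qquad
\tilde A^F_{ik}=e^{(\eta_i-\eta_k)/2}A^F_{ik}.
$$
Here $Z_\varepsilon$ normalizes $\tilde w^\varepsilon$, and the diagonal entries are chosen to make the column sums zero. These data satisfy (H). They have the same clusters and the same coefficients $\kappa^\varepsilon_{ik}$ and $\kappa^S_{ik}$, hence the same $\mathcal R_\varepsilon$ and $\mathcal R_{\rm eff}$.

Their energy on $Q$ is $\mathcal E_\varepsilon-\langle\eta,\cdot\rangle+\log Z_\varepsilon$. Its derivative differs from $\mathrm D\mathcal E_\varepsilon-\eta$ by a multiple of $(1,\dots,1)$, which affects neither $\mathcal R^*_\varepsilon$ nor $\mathcal R^*_{\rm eff}$. So their dissipation functionals are exactly the tilted ones, and (a) and (b) apply. $\square$

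**Proof of (d).** The formula for $\mathcal R_{\rm eff}$ is (F2) with $V=\Xi$ and $V^\perp=\ker M$.

The subdifferential $\partial_\xi\mathcal R^*_{\rm eff}(c,\xi)$ is empty for $\xi\notin\Xi$ and contains $\mathrm D_\xi\mathcal R^*_S(c,\xi)$ for $\xi\in\Xi$. By (1), the domain therefore consists of the positive elements of $Q_{\rm eq}$. These are dense in $Q_{\rm eq}$, which is closed and convex and contains $w^0$. $\square$

This completes the proof of the theorem.

**Remark (the coarse-grained system).** The cosh form of the limit, also found in [MS], follows by substitution. Put $(N\hat c)_i=w^0_i\hat c_\alpha/\hat w_\alpha$ for $i\in\alpha$, and $\hat A=MA^SN$. The map $N$ is a bijection from the probability vectors on the set of clusters onto $Q_{\rm eq}$, with inverse $M$. Grouping terms by clusters gives
$$
\begin{aligned}
\mathcal E_0(N\hat c)&=\sum_\alpha\hat c_\alpha\log\frac{\hat c_\alpha}{\hat w_\alpha},\\
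\mathcal R^*_{\rm eff}(N\hat c,M^*\hat\xi)&=\sum_{\alpha<\beta}\hat A_{\alpha\beta}\sqrt{\frac{\hat w_\beta}{\hat w_\alpha}}\,\sqrt{\hat c_\alpha\hat c_\beta}\;\mathsf C^*(\hat\xi_\alpha-\hat\xi_\beta).
\end{aligned}
$$
Since $MN=\mathrm{id}$ and $\Xi=\operatorname{range}M^*$, the Legendre transform of the second expression is $\mathcal R_{\rm eff}(N\hat c,N\hat v)$. The limit is thus the cosh gradient system of the coarse-grained equation $\dot{\hat c}=\hat A\hat c$.

## References

[B] H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.

[DFM] P. Dondl, T. Frenzel, A. Mielke, A gradient system with a wiggly energy and relaxed EDP-convergence, *ESAIM Control Optim. Calc. Var.* 25 (2019), 68.

[GS] Y. Gao, A. Stephan, Fast-slow chemical reactions: convergence of Hamilton–Jacobi equation and variational representation, arXiv:2412.14411.

[MMP] A. Mielke, A. Montefusco, M. A. Peletier, Exploring families of energy-dissipation landscapes via tilting: three types of EDP convergence, *Contin. Mech. Thermodyn.* 33 (2021), 611–637.

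[MPR] A. Mielke, M. A. Peletier, D. R. M. Renger, On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion, *Potential Anal.* 41 (2014), 1293–1327.

[MPS] A. Mielke, M. A. Peletier, A. Stephan, EDP-convergence for nonlinear fast-slow reaction systems with detailed balance, *Nonlinearity* 34 (2021); arXiv:2010.08458.

[MS] A. Mielke, A. Stephan, Coarse-graining via EDP-convergence for linear fast-slow reaction systems, *Math. Models Methods Appl. Sci.* 30 (2020); arXiv:1911.06234. Numbering follows the version with the erratum of 16 June 2021.

[PR] M. A. Peletier, D. R. M. Renger, Fast reaction limits via $\Gamma$-convergence of the flux rate functional, arXiv:2009.14546.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[S] A. Stephan, EDP-convergence for a linear reaction-diffusion system with fast reversible reaction, arXiv:2012.02564.
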